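\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{question}{Question}
\newtheorem{definition}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\sech}{sech}

\title{Counting Radon partitions with tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A partition of a set of points in $\rr^d$ into two parts has tolerance $t$ if the convex hulls of the parts still meet after any $t$ points are deleted. The $k$-Roudneff conjecture predicts that, among all sets of $n$ points in general position, those on the moment curve have the most partitions with tolerance $t=k$. We disprove it for every $t\ge 3$ in the plane and for every $t \ge d(d+1)$ in each dimension $d\ge2$, with $t$ allowed to grow linearly with $n$. In the plane we also show that the prediction is asymptotically reversed when $t\to\infty$ and $t=o(n)$.
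\end{abstract}

\maketitle

\section{Introduction}

A large enough set of points in $\rr^d$ can always be split into two parts that no hyperplane separates. The threshold is given by Radon's theorem, which is the two-part case of Tverberg's.

\begin{theoremp}[Radon 1921 \cite{Radon}]
Every set of at least $d+2$ points in $\rr^d$ has a partition into two parts whose convex hulls intersect.
\end{theoremp}

With more points we can ask for more. A partition has \textit{tolerance} $t$ if the two convex hulls intersect no matter which $t$ points are deleted. Larman showed that $2d+3$ points suffice for $t=1$ \cite{Larman}. For $n$ points in a fixed dimension, the best tolerance that can be guaranteed is $n/2-o(n)$ \cite{GRR}. The error term has been studied through random partitions \cite{Soberon}, a method that Sarkar and Sober\'on refined for the colorful version of the problem \cite{SarkarSoberon}, and through discrepancy theory \cite{LopezSoberon}.

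The probabilistic proofs work by bounding the number of partitions that fail, and this suggests an extremal problem. Call an ordered partition of $X$, with empty parts allowed, \textit{breakable} if it does not have tolerance $t$. Let $b_t(X)$ be the number of breakable partitions. Which sets of $n$ points make $b_t(X)$ smallest? The natural candidate is a set $M_{n,d}$ of $n$ points on the moment curve $x\mapsto (x,x^2,\ldots,x^d)$. For $d=2$ this is a convex polygon.

\begin{conjecture}[Hern\'andez-Ortiz, Knauer, Montejano 2024 \cite{HKM}]\label{conj}
If $X$ is a set of $n\ge d+2t+2$ points in general position in $\rr^d$, then $b_t(X)\ge b_t(M_{n,d})$.
\end{conjecture}

This is the realizable uniform case of the \textit{$k$-Roudneff conjecture}, in Gale dual form. That conjecture says that, for $n>r\ge 2k+1$, no oriented matroid of rank $r$ on $n$ elements has more $k$-neighborly reorientations than the alternating one. A reorientation is $k$-neighborly if every circuit has more than $k$ elements of each sign. The Gale dual of $X$ has rank $n-d-1$, and its circuits are the sign patterns of the hyperplanes spanned by $X$. Its $k$-neighborly reorientations are therefore the partitions of $X$ with tolerance $k$. The Gale dual of $M_{n,d}$ is a reorientation of the alternating matroid.

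For $k=1$ and $n\ge 2r-1$ the statement goes back to Roudneff \cite{Roudneff}. The question for $k=1$ and all $n$ is due to Montejano and Ram\'irez Alfons\'in \cite{MR}, and it has a positive answer for $r\le 5$ \cite{HKMS}. Several cases with larger $k$ are confirmed in \cite{HKM,HM}.

We show that Conjecture \ref{conj} fails for every $t\ge3$.

\begin{theorem}\label{thm:plane}
There is an $\varepsilon>0$ such that, for every large $n$, some set $X$ of $n$ points in general position in $\rr^2$ satisfies
\[
b_t(X)\le \Big(1-\varepsilon\frac tn\Big)\, b_t(M_{n,2})\qquad\text{for all } 3\le t\le \varepsilon n .
\]
\end{theorem}

It also fails in every dimension where it is not trivial.

\begin{theorem}\label{thm:alld}
For each $d\ge2$ there is an $\varepsilon>0$ such that, for every large $n$, some set $Y$ of $n$ points in general position in $\rr^d$ satisfies
\[
b_t(Y)\le \Big(1-\varepsilon\frac tn\Big)\, b_t(M_{n,d})\qquad\text{for all } d(d+1)\le t\le \varepsilon n .
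\]
\end{theorem}

In both theorems the saving is a constant factor when $t$ is proportional to $n$. In the plane, for large $t$, the opposite of the conjecture is true on the scale $t/n$: the convex polygon is asymptotically the \emph{worst} configuration.

\begin{theorem}\label{thm:reverse}
For every $\eta>0$ there are $t_0$ and $\delta>0$ such that, if $t_0\le t\le\delta n$, every set $X$ of $n$ points in general position in $\rr^2$ satisfies
\[
b_t(X)\le \Big(1+\eta\frac tn\Big)\, b_t(M_{n,2}).
\]
\end{theorem}

The reason is the following. A breakable partition comes from a hyperplane cut by changing at most $t$ signs, so $b_t(X)$ is small when many partitions come from several cuts. Such coincidences arise from the cells with many facets in the dual arrangement. The moment curve has a few enormous cells, but their effect stops growing with $t$, and almost all its other cells are cubes. A positive proportion of hexagonal cells, in contrast, has an effect proportional to $t$.

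We set up the count in Section \ref{sec:weights} and collect some tools in Section \ref{sec:prelim}. Section \ref{sec:moment} treats the moment curve, Section \ref{sec:alld} proves Theorem \ref{thm:alld}, and Section \ref{sec:plane} proves Theorems \ref{thm:plane} and \ref{thm:reverse}. Our examples have $n-r$ fixed, so they are far from the range $n\ge 2(r-k)+1$ that corresponds to Roudneff's original statement. They do not decide the cases $t\le2$, nor whether Larman's bound $2d+3$ is optimal.

\section{Upper bounds from single points}\label{sec:weights}

This section needs no background, and it contains the estimate behind all our upper bounds. From now on $X=\{p_1,\ldots,p_n\}\subset\rr^d$ has no $d+1$ points on a hyperplane, $n$ is large in terms of $d$, and
\[
1\le t\le n/16,\qquad u=t/n .
\]
Implicit constants depend only on $d$.

We record a partition as a vector $\omega\in\{+,-\}^n$, and write $\omega^E$ for the vector obtained by flipping the signs in $E\subset[n]$. We abbreviate $\omega^{\{j\}}$ and $\omega^{\{j,l\}}$ to $\omega^j$ and $\omega^{jl}$. Distance means Hamming distance, and neighbors are vectors at distance one.

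A \textit{cut} is the sign vector of an affine function that does not vanish on $X$. Let $T$ be the set of cuts. Its size does not depend on $X$ \cite{Cover}:
\[
|T|=2\sum_{i=0}^d\binom{n-1}{i}.
\]
Deleting the points indexed by $E$ makes the two convex hulls of $\omega$ disjoint exactly when $\omega$ agrees with some cut outside $E$. Hence $b_t(X)$ counts the vectors within distance $t$ of $T$.

\begin{definition}
Let $\sigma\in T$ and $E\subset [n]$. The \textbf{weight} $w(\sigma,E)$ is $1/\nu$ if $\sigma$ is one of exactly $\nu$ cuts closest to $\sigma^E$, and it is $0$ if $\sigma$ is not a closest cut.
\end{definition}

Let $V_t=\sum_{i\le t}\binom ni$. Choose $E$ uniformly among the $V_t$ sets of size at most $t$, choose $\sigma\in T$ uniformly and independently, and put $\beta_t(X)=\EE\, w(\sigma,E)$. Each breakable partition receives total weight one, so
\begin{equation}\label{eq:beta}
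b_t(X)=|T|\,V_t\,\beta_t(X).
\end{equation}
It is therefore enough to compare the numbers $\beta_t\in(0,1]$. We will use that, for $F\subset[n]$ and $j\in[n]$,
\begin{equation}\label{eq:prob}
\PP(F\subset E)\le u^{|F|}\qquad\text{and}\qquad \PP(j\in E)\ge u-2u^2 .
\end{equation}
The first bound holds after conditioning on $|E|$. For the second, $\binom n{i-1}\le 2u\binom ni$ for $1\le i\le t$, so $|E|=t$ with probability at least $1-2u$.

\begin{definition}
The \textbf{cost} of $j\in[n]$ at $\sigma\in T$ is $1-w(\sigma,\{j\})$. For $J\subset[n]$, we write $\cost(\sigma,J)$ for the sum of the costs of its elements.
\end{definition}

Thus $j$ costs $1$ if $\sigma^j\in T$. Otherwise it costs $1-1/\nu$, where $\nu$ is the number of neighbors of $\sigma^j$ in $T$.

\begin{lemma}\label{lem:cost}
For every $\sigma\in T$ and $J\subset[n]$,
\[
\EE_E\, w(\sigma,E)\le 1-\big(u-(|J|+1)u^2\big)\cost(\sigma,J).
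\]
\end{lemma}

\begin{proof}
Suppose that $j\in E$ and $w(\sigma,E)>0$. Then $\sigma^E$ is at distance $|E|$ from $T$ and at distance $|E|-1$ from $\sigma^j$. So $\sigma^j\notin T$, and every neighbor of $\sigma^j$ in $T$ is a closest cut to $\sigma^E$. This shows that $w(\sigma,E)\le w(\sigma,\{j\})$ whenever $j\in E$. The events $E\cap J=\{j\}$, for $j\in J$, are disjoint. By \eqref{eq:prob}, each has probability at least $u-(|J|+1)u^2$.
\end{proof}

Two local patterns will appear in our examples. A \textit{slider} is a sequence of four distinct indices $e_{-2},e_{-1},e_1,e_2$. To move it by $z\in\{-2,\ldots,2\}$ is to flip $e_1,\ldots,e_z$ if $z>0$, and $e_{-1},\ldots,e_z$ if $z<0$. Given $q$ disjoint sliders and $z\in\{-2,\ldots,2\}^q$, let $\sigma[z]$ be the result of moving the $i$th slider by $z_i$ for every $i$.

\begin{lemma}\label{lem:sliders}
Let $\sigma\in T$, and let $J$ be the union of $q\ge2$ disjoint sliders.
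\begin{enumerate}
\item If $\sigma[z]\in T$ whenever $z$ has a single nonzero entry, then $\cost(\sigma,J)\ge 3q$.
\item Say that $\sigma$ is in \textbf{layer} $h\in\{0,\ldots,q-1\}$ if $\sigma[z]\in T$ whenever $0\le h+\sum z_i\le q-1$. In that case $\cost(\sigma,J)\ge\kappa_h$, where $\kappa_0,\ldots,\kappa_{q-1}$ depend only on $q$ and have mean
\[
3(q-1)+\frac{q-2}{q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a slider and a direction, say the positive one. If moving it by one gives a cut, then $e_1$ costs $1$. If moving it by two gives a cut, then $\sigma^{e_2}$ has the neighbors $\sigma$ and $\sigma^{e_1e_2}$ in $T$, so $e_2$ costs at least $1/2$. There are $2q$ choices of slider and direction, which proves (1).

For (2), let the \textit{room} be $q-1-h$ in the positive direction and $h$ in the negative one. The first index costs $1$ if the room is at least $1$, and the second costs at least $1/2$ if the room is at least $2$. If the room is $0$, then after moving our slider by one we may move any of the $q$ sliders back by one. This gives $q$ distinct cuts, so the first index costs at least $1-1/q$.

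As $h$ varies, the room takes each value in $\{0,\ldots,q-1\}$ once. The mean of the resulting bounds is
\[
2q\cdot\frac1q\Big((q-1)+\frac{q-2}2+1-\frac1q\Big)=3(q-1)+\frac{q-2}q .\qedhere
\]
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We begin with the usual encoding of cyclic arrangements by sign changes, as in \cite{Roudneff}. Place the indices on the cycle $\zz_n$, and let \textit{gap} $g$ be the space between the indices $g$ and $g+1$. Fix an integer $q$. The \textit{change set} $S_q(\sigma)$ contains each gap $g<n$ with $\sigma_g\ne\sigma_{g+1}$, and it contains gap $n$ if $\sigma_n\ne(-1)^q\sigma_1$.

The size of a change set has the parity of $q$, and every set of gaps of that parity is the change set of exactly two vectors. Flipping a set $D$ of indices toggles the gaps that have exactly one adjacent index in $D$. The gaps of a nonempty change set divide the cycle into intervals, called \textit{runs}. The two indices on each side of a change form a slider, and moving the slider moves the change.

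The cuts of $M_{n,d}$ are the sign sequences of polynomials of degree at most $d$, which are the sequences with at most $d$ sign changes. Hence, for the moment curve,
\begin{equation}\label{eq:moment}
T=\{\sigma: |S_d(\sigma)|\le d\}.
\end{equation}

We also need the dual picture for $d=2$. The affine functions on $\rr^2$ form a copy of $\rr^3$. Those vanishing at $p_j$ form a plane, which meets the unit sphere in a great circle. The cuts are the cells of this simple arrangement of $n$ great circles. The $j$th circle supports an edge of $\sigma$ exactly when $\sigma^j\in T$, and we then call $j$ an edge of $\sigma$. Two cells at distance $s$ are joined by a path of $s$ steps through neighboring cells, as one sees by following a generic arc.

Let $f(\sigma)\ge3$ be the number of edges of $\sigma$. We have $|T|=n^2-n+2$ and
\begin{equation}\label{eq:edges}
\sum_{\sigma\in T}f(\sigma)=4|T|-8,\qquad \sum_{\sigma\in T}f(\sigma)^2=O(n^2).
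\end{equation}
The identity follows from Euler's formula. The estimate follows by summing, over the $n$ circles, the zone theorem \cite{ESS}: the cells with an edge on a given circle have $O(n)$ edges in total.

\begin{lemma}\label{lem:cells}
Let $d=2$.
\begin{enumerate}
\item If $j,l$ are edges of $\sigma\in T$ that do not share a vertex, then $\sigma^{jl}\notin T$.
\item If $\omega\notin T$ and $\omega^j\in T$ for all $j$ in a set $I$ of three indices, then $\omega^I$ is a triangle with edge set $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $R\subset\rr^3$ be the open convex cone defined by the signs of $\sigma$ outside $\{j,l\}$. If $\sigma^{jl}\in T$, then $R$ meets all four quadrants determined by the planes $j$ and $l$. By convexity, $R$ contains points of plane $j$ on both sides of plane $l$, and hence a point of both planes. This gives a common vertex of the two edges.

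For (2), let $R$ be the open convex cone defined by the signs of $\omega$ outside $I$. Use the three linear forms indexed by $I$, signed according to $\omega$, as coordinates. The cone $R$ misses the open positive octant, and so, being open, it misses the closed one. It contains points with signs $(-,+,+)$, $(+,-,+)$ and $(+,+,-)$.

The segment from the first point to the second must contain a point with signs $(-,0,+)$. The segment from the third to the second must contain one with signs $(+,0,-)$. The segment between these two new points must contain one with signs $(-,0,0)$. By symmetry, $R$ contains the three negative coordinate rays. It therefore contains the closed negative octant except the origin, and this octant is the cell $\omega^I$.
\end{proof}

\section{Lower bounds for the moment curve}\label{sec:moment}

\begin{theorem}\label{thm:moment}
For $d\ge2$,
\[
\beta_t(M_{n,d})\ge 1-u\left(3d+\frac{d(d-1)}{t+1}+O\Big(u+\frac{\log n}{\sqrt n}\Big)\right).
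\]
\end{theorem}

The term $3d$ comes from the cubical cells. The term $d(d-1)/(t+1)$ is the effect of the large cells.

\begin{proof}
Fix $\sigma\in T$. Call a nonempty set $D$ a \textit{rival} if $\sigma^D\in T$ and $\sigma^D$ is at least as close to $\sigma^E$ as $\sigma$ is. The second condition says that $|E\cap D|\ge|D|/2$. By \eqref{eq:prob}, a given set of size $s$ is a rival with probability at most $2^su^{\lceil s/2\rceil}$. If there are no rivals, then $w(\sigma,E)=1$.

Put $L=\lceil (d+3)\log_2 n\rceil$. Since $2\sqrt u\le1/2$, a rival of size greater than $L$ exists with probability at most $|T|2^{-L}=O(n^{-3})$.

Suppose that $S=S_d(\sigma)$ has size $d$, and let $|D|=s\le L$. Split $D$ into maximal cyclic intervals. Say that an interval has type $0$, $1$ or $2$ according to how many of its two boundary gaps lie in $S$. Flipping an interval of type $0$, $1$ or $2$ adds $2$, $0$ or $-2$ to the number of changes. By \eqref{eq:moment}, $\sigma^D$ is a cut exactly when $D$ has at least as many intervals of type $2$ as of type $0$.

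Each gap of $S$ bounds at most one interval, so there are at most $(2s+1)^d$ choices for the intervals of type $1$. Since $u\le1/16$,
\begin{equation}\label{eq:series}
\sum_{s\ge3}s\,(2s+1)^d\,2^su^{\lceil s/2\rceil}=O(u^2).
\end{equation}
Call a run \textit{short} if it has at most $L$ indices. An interval of type $2$ is a union of short runs.

\smallskip
\noindent\textbf{No short run.} Every interval of a rival of size at most $L$ has type $1$. By \eqref{eq:series}, a rival of size at least $3$ exists with probability $O(u^2)$. The rivals of size at most $2$ lie in the union $J$ of the $d$ sliders at the changes, and $|E\cap J|\ge2$ with probability $O(u^2)$.

Outside these events, the weight is $1$ if $E$ misses $J$. If $E\cap J$ is one of the $2d$ indices next to a change, the weight is $0$. If it is one of the other $2d$ indices of $J$, there is a single rival, which ties with $\sigma$, and the weight is $1/2$. Therefore
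\[
\EE_E\,w(\sigma,E)\ge 1-3du-O(u^2).
\]

\noindent\textbf{Exactly one short run $R$.} A rival of size $s\le L$ has at most one interval of type $2$, namely $R$, and so at most one of type $0$. There are at most $2(1+ns)(2s+1)^d$ such sets. By \eqref{eq:series}, a rival of size at least $3$ exists with probability $O(nu^2)=O(t^2/n)$.

There are $O(1)$ candidates of size at most $2$ with no interval of type $0$, and each is a rival with probability $O(u)$. The remaining candidates of size at most $2$ exist only if $|R|=1$, and they have the form $R\cup\{j\}$. When $|R|=1$, the set $E$ misses $R$ with probability at least $1-u$. In that event $R\cup\{j\}$ can be a rival only if $j\in E$, and then it ties with $\sigma$.

Hence, except with probability $O(\min\{1,t^2/n\})=O(t/\sqrt n)$, the weight is $1$ if $|R|\ge2$, and it is at least $1/(t+1)$ if $|R|=1$.

\smallskip
It remains to see how often each case occurs. Note that $|T|\ge2\binom nd$. The cuts with $d$ changes and a run of length one form a fraction at most
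\[
n\binom{n-2}{d-2}\Big/\binom nd=\frac{d(d-1)}{n-1}
\]
of $T$. Those with $d$ changes and a short run form a fraction $O(L/n)$. Those with two short runs or with fewer than $d$ changes form a fraction $O(L^2/n^2)$, and for them we use $w\ge0$. Altogether,
\[
1-\beta_t(M_{n,d})\le 3du+\frac{d(d-1)}{n-1}\cdot\frac t{t+1}+O\Big(u^2+\frac{Lt}{n^{3/2}}+\frac{L^2}{n^2}\Big),
\]
which is the stated bound.
\end{proof}

\section{Improved bounds for $t\ge d(d+1)$}\label{sec:alld}

We use a curve on which $d+1$ points lie in a hyperplane exactly when their parameters add up to zero. For $d=2$ our configuration is dual to an arrangement of F\"uredi and Pal\'asti with many triangles \cite{FP}. Curves of this kind in higher dimensions appear in the study of ordinary hyperplanes \cite{LinSwanepoel}.

\begin{theorem}\label{thm:curve}
For $d\ge2$ and large $n$ there is a set $Y$ of $n$ points in general position in $\rr^d$ such that, for all $1\le t\le n/16$,
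\[
\beta_t(Y)\le1-u\Big(3d+\frac{d-1}{d+1}-O(u)\Big).
\]
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the space of real homogeneous polynomials of degree $d+1$ in $\cos\theta$ and $\sin\theta$. It has dimension $d+2$. For $g\in\mathcal F$, let $c(g)$ be the Fourier coefficient of $e^{i(d+1)\theta}$. Let $\mathcal F_0$ be the hyperplane of $\mathcal F$ on which $(2i)^{d+1}c(g)$ is real. For a product
\begin{equation}\label{eq:product}
g(\theta)=\prod_{k=0}^d\sin(\theta-\varphi_k)
\end{equation}
we have $(2i)^{d+1}c(g)=e^{-i\sum\varphi_k}$. So this product lies in $\mathcal F_0$ exactly when $\sum\varphi_k\in\pi\zz$.

Put $\theta_j=\frac\pi n\big(j-1+\frac1{2d+2}\big)$ for $j=1,\ldots,n+1$. A nonzero $g\in\mathcal F$ that vanishes at $d+1$ of the numbers $\theta_1,\ldots,\theta_n$ is a multiple of the corresponding product \eqref{eq:product}. No sum of $d+1$ of these numbers lies in $\pi\zz$, so $g\notin\mathcal F_0$. Hence any $d+1$ of the evaluations at $\theta_1,\ldots,\theta_n$ are linearly independent on $\mathcal F_0$.

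Choose a basis $g_0,\ldots,g_d$ of $\mathcal F_0$ in which $g_0$ vanishes at no $\theta_j$. Let $Y$ consist of the points
\[
p_j=\frac1{g_0(\theta_j)}\big(g_1(\theta_j),\ldots,g_d(\theta_j)\big),\qquad j\in[n].
\]
They are in general position. Their cuts are the sign vectors of the functions $g/g_0$ with $g\in\mathcal F_0$. Multiplication by a fixed sign vector preserves distances, so we may take $T$ to be the set of sign vectors $(\operatorname{sgn} g(\theta_j))_{j\in[n]}$ without zeros.

Let $S$ be a set of $d+1$ gaps, with sum $\Sigma$. As we choose one zero in $(\theta_a,\theta_{a+1})$ for each $a\in S$, the sum of the zeros takes every value strictly between $\frac\pi n(\Sigma-d-\frac12)$ and $\frac\pi n(\Sigma+\frac12)$. If $\Sigma$ is congruent modulo $n$ to one of $0,\ldots,d$, we can thus place the zeros so that the product \eqref{eq:product} lies in $\mathcal F_0$. Since $g(\theta+\pi)=(-1)^{d+1}g(\theta)$, its sign vector $\sigma$ has $S_{d+1}(\sigma)=S$. So both vectors with change set $S$ are cuts.

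Suppose in addition that all runs of $S$ have length at least $5$, and that $\Sigma\equiv h$ with $0\le h\le d$. Then these two cuts are in layer $h$ for the $d+1$ sliders at the changes. There are $n^d$ ordered $(d+1)$-tuples in $\zz_n$ with sum $h$. As $d\ge2$, only $O(n^{d-1})$ of them have two entries within distance $4$. Each layer therefore contains
\[
\frac{2n^d}{(d+1)!}\big(1-O(1/n)\big)=\frac{|T|}{d+1}\big(1-O(1/n)\big)
\]
of these cuts, and the $d+1$ families are disjoint. Apply Lemma \ref{lem:cost} and Lemma \ref{lem:sliders}(2), with $q=d+1$, to these cuts, and use $w\le1$ for the others. The result follows because $1/n\le u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alld}]
For $t\ge d(d+1)$,
\[
\frac{d-1}{d+1}-\frac{d(d-1)}{t+1}\ge\frac{d-1}{(d+1)(d^2+d+1)}>0 .
\]
Theorems \ref{thm:moment} and \ref{thm:curve} then give $\beta_t(Y)\le\beta_t(M_{n,d})-\varepsilon u$, provided that $\varepsilon$ is small in terms of $d$, $u\le\varepsilon$ and $n$ is large. Since $\beta_t(M_{n,d})\le1$, we conclude by \eqref{eq:beta}.
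\end{proof}

\section{Improved bounds for $d=2$}\label{sec:plane}

In the plane, Theorem \ref{thm:alld} covers $t\ge6$. To reach $t=3$ we keep most of the points in convex position, so that the large cells survive, and create hexagons with a few interior points. We use the classical group law on the union of a conic and a line.

\begin{theorem}\label{thm:mixed}
For $0<\gamma<1/10$ and $n$ large in terms of $\gamma$, there is a set $X$ of $n$ points in general position in $\rr^2$ such that, for all $1\le t\le n/16$,
\[
\beta_t(X)\le 1-u\left(6+\frac2{t+1}+\gamma\Big(1-\frac2t\Big)-O(\gamma^2+u)\right).
\]
The implicit constant is absolute.
\end{theorem}

\begin{proof}
Write $n=2m+c$ with $c=\gamma n+O(1)$, and let $K$ be a set of $c$ consecutive integers that contains $m$. For real $x$, put $A(x)=(\tanh x,\sech x)$ and $B(x)=(\tanh x,-\sech x)$. These parametrize the upper and lower open halves of the unit circle. We take the points
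\[
A(i),\ B(i)\quad(1\le i\le m),\qquad C_k=\Big(\tanh\frac{k+1/2}2,\,0\Big)\quad(k\in K).
\]
Finally we perturb the points $C_k$ into general position. The finitely many strict separations described below survive a small perturbation.

The chord from $A(x)$ to $B(y)$ meets the horizontal axis at
\[
\frac{\sinh x+\sinh y}{\cosh x+\cosh y}=\tanh\frac{x+y}2 .
\]
Let $\sigma(i,j,l)$ be positive exactly on $A(1),\ldots,A(i)$, on $B(1),\ldots,B(j)$, and on the points $C_k$ with $k<l$. Letting $x$ range over $(i,i+1)$ and $y$ over $(j,j+1)$, we see that
\begin{equation}\label{eq:chords}
\sigma(i,j,l)\in T\quad\text{whenever } 1\le i,j<m\text{ and } l-i-j\in\{0,1,2\}.
\end{equation}
We consider three disjoint families of cuts, each closed under negation.

\smallskip
\noindent\textbf{Chords through the interior points.} Suppose that $3\le i,j\le m-3$ and that $i+j-2,\ldots,i+j+3$ all lie in $K$. There are $cm-O(c^2+n)$ such pairs. Changing $i$, $j$ or $-l$ by at most two defines three disjoint sliders. By \eqref{eq:chords}, the three cuts $\sigma(i,j,l)$ with $l-i-j\in\{0,1,2\}$ lie in the three different layers. By Lemma \ref{lem:sliders}(2), their costs add up to at least $3\cdot\frac{19}3=19$.

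\smallskip
\noindent\textbf{Chords away from the interior points.} Choose two of the arcs from $A(i)$ to $A(i+1)$ or from $B(i)$ to $B(i+1)$, with indices between $3$ and $m-3$. If they are on the same half of the circle, require their indices to differ by at least $4$. If they are on opposite halves, require the sum of their indices to be at distance more than $4$ from $K$. There are $2m^2-cm-O(n)$ such choices.

A chord joining the two arcs leaves all the points $C_k$ on one side. They stay on that side if one end of the chord moves past one or two points of $X$. By Lemma \ref{lem:sliders}(1) with $q=2$, the corresponding cut has cost at least $6$.

\smallskip
Counting both signs, these two families have total cost at least
\[
2\big(19cm+6(2m^2-cm)\big)-O(c^2+n)=n^2\big(6+\gamma-O(\gamma^2+1/n)\big),
\]
and each cut uses a set $J$ of at most $12$ indices.

\smallskip
\noindent\textbf{Neighbors of the constant cuts.} Each of the $2m$ points on the circle can be separated from the rest of $X$, which gives $4m$ cuts. If $\sigma$ is one of them and $|E|\le t$, then $\sigma^E$ is within distance $t+1$ of one of the two constant vectors. Every vector receives total weight at most one. Thus the sum of $\EE_E\,w(\sigma,E)$ over these $4m$ cuts is at most
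\[
\frac{2V_{t+1}}{V_t}\le 2+\frac{2n}{t+1}.
\]

Apply Lemma \ref{lem:cost} to the first two families, and use $w\le1$ for the cuts in none of the three. Since $|T|=n^2-n+2$ and $4m=2(1-\gamma)n+O(1)$,
\[
\beta_t(X)\le1-u(6+\gamma)-\frac2n\Big(\frac t{t+1}-\gamma\Big)+O(\gamma^2u+u^2).
\]
Substituting $1/n=u/t$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
For $t\ge3$, Theorems \ref{thm:moment} and \ref{thm:mixed} give
\[
\beta_t(M_{n,2})-\beta_t(X)\ge u\left(\frac\gamma3-O\Big(\gamma^2+u+\frac{\log n}{\sqrt n}\Big)\right).
\]
Fix $\gamma$ small, then $\varepsilon$ small in terms of $\gamma$. For large $n$ and $u\le\varepsilon$, the right side is at least $\varepsilon u$. We conclude by \eqref{eq:beta}.
\end{proof}

We now turn to arbitrary planar sets, and show that the constant $6$ given by the cubical cells is the smallest possible.

\begin{theorem}\label{thm:universal}
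For every $\eta>0$ there is a $\delta>0$ such that, if $1\le t\le\delta n$, every set $X$ of $n$ points in general position in $\rr^2$ satisfies $\beta_t(X)\le1-(6-\eta)u$.
\end{theorem}

\begin{proof}
Let $F$ be a large integer, to be chosen in terms of $\eta$. Call a cell \textit{large} if it has more than $F$ edges, and \textit{tame} if neither it nor any neighboring cell is large.

Let $\sigma$ be tame and let $j$ have positive cost at $\sigma$. Then either $\sigma^j\in T$, or $\sigma^j\notin T$ and $\sigma^{jl}\in T$ for some $l\ne j$. In the second case the two-step path from $\sigma$ to $\sigma^{jl}$ passes through $\sigma^l$, so $j$ is an edge of a neighbor of $\sigma$. Hence at most $F+F^2$ indices have positive cost at $\sigma$. Let
\[
\Gamma=\sum_{\sigma\text{ tame}}\cost(\sigma,[n]).
\]
Lemma \ref{lem:cost} gives
\begin{equation}\label{eq:gamma}
\beta_t(X)\le1-\big(u-(F^2+F+1)u^2\big)\,\Gamma/|T| .
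\end{equation}

Let $U$ be the set of cells within distance $4$ of a large cell. By \eqref{eq:edges}, there are $O(n^2/F)$ large cells. By \eqref{eq:edges} and the Cauchy--Schwarz inequality, any $\alpha n^2$ cells have $O(\sqrt\alpha\,n^2)$ edges in total, and so at most that many neighbors. Applying this five times,
\begin{equation}\label{eq:U}
|U|\le\sum_{\sigma\in U}f(\sigma)=O(F^{-1/32}n^2).
\end{equation}

Let $\Omega$ be the set of vectors $\omega\notin T$ that have $\nu(\omega)\ge1$ neighbors in $T$, all of them tame. Such a vector contributes $1-1/\nu(\omega)$ to the cost at each of these neighbors. Each edge of a tame cell contributes $1$. Since $\nu-1\ge\binom\nu2-\binom\nu3$ for all $\nu\ge1$,
\[
\Gamma\ge\sum_{\sigma\notin U}f(\sigma)+\sum_{\omega\in\Omega}\binom{\nu(\omega)}2-\sum_{\omega\in\Omega}\binom{\nu(\omega)}3 .
\]
A cell $\sigma\notin U$ with $f$ edges has $f(f-3)/2$ pairs $\{j,l\}$ of edges without a common vertex. By Lemma \ref{lem:cells}(1), each gives a vector $\omega=\sigma^{jl}\notin T$ with the neighbors $\sigma^j$ and $\sigma^l$. All neighbors of $\omega$ in $T$ are within distance $3$ of $\sigma$, so they are tame and $\omega\in\Omega$. Moreover, $\omega$ and $\{j,l\}$ determine $\sigma$. This bounds the second sum from below by $\sum_{\sigma\notin U}f(\sigma)(f(\sigma)-3)/2$.

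By Lemma \ref{lem:cells}(2), the third sum is at most the number of triangles. The quantity $f+f(f-3)/2$ exceeds $4f-10$ by $(f-4)(f-5)/2$. This excess equals $1$ for $f=3$ and is nonnegative for $f\ge4$, so it pays for the triangles outside $U$. Using \eqref{eq:edges} and \eqref{eq:U},
\[
\Gamma\ge\sum_{\sigma\notin U}\big(4f(\sigma)-10\big)-|U|\ge 6|T|-32-O(F^{-1/32}n^2).
\]
Choose $F$ large and then $\delta$ small in \eqref{eq:gamma}, noting that $n\ge1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reverse}]
If $t_0$ is large and $\delta$ is small, Theorem \ref{thm:moment} gives $\beta_t(M_{n,2})\ge1-(6+\eta/4)u\ge1/2$. Theorem \ref{thm:universal} gives $\beta_t(X)\le1-(6-\eta/4)u$. Hence
\[
\beta_t(X)\le\beta_t(M_{n,2})+\eta u/2\le(1+\eta u)\,\beta_t(M_{n,2}),
\]
and we conclude by \eqref{eq:beta}.
\end{proof}

The gain in Theorem \ref{thm:mixed} is proportional to $1-2/t$. At $t=2$, the new hexagons make up exactly, to first order in $\gamma$, for the points taken off the convex hull.

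\begin{question}
Does Conjecture \ref{conj} hold for $t=2$ and $d=2$?
\end{question}

For large $t$, we do not know what should replace the moment curve.

\begin{question}
For fixed $d\ge2$, what is the largest $\lambda$ for which some sets satisfy $\beta_t(X)\le1-(\lambda-o(1))t/n$ as $t\to\infty$ and $t/n\to0$? Theorem \ref{thm:curve} shows that $\lambda\ge3d+\frac{d-1}{d+1}$.
\end{question}

\end{document}
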